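\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A short proof of the logarithmic shift]{A short proof of the logarithmic shift for a radially symmetric monostable free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of the monostable equation $u_t-d\Delta u=f(u)$ in a ball $|x|<h(t)$ of $\mathbb R^N$, with $u=\delta$ and $h'=-du_r/\delta$ on the boundary. For $\delta\in(0,1)$, Cao, Cui, Tang and Zhang proved that $u$ converges to the semi-wave and that $h(t)-c_*t+c_N(\delta)\log t$ has a finite limit. We give a short proof under the same hypotheses. It rests on an exact identity: an averaged position of the front moves with speed $c_*-c_*c_N(\delta)/h$, plus the integral of a square, plus an error integrable in time. The square vanishes on the semi-wave, and one explicit upper solution shows that it is integrable in time. The shift and the profile follow together. We also give brief proofs of the trichotomy in $\delta$ and of the limit of $c_N(\delta)$ as $\delta\to0$.
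\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

The subject of this paper is the free boundary problem
\begin{equation}\label{P}
\begin{cases}
u_t-d\bigl(u_{rr}+\frac{N-1}{r}u_r\bigr)=f(u), & t>0,\ 0<r<h(t),\\
u_r(t,0)=0,\quad u(t,h(t))=\delta, & t>0,\\
h'(t)=-\frac d\delta\,u_r(t,h(t)), & t>0,\\
h(0)=h_0,\quad u(0,r)=u_0(r), & 0\le r\le h_0.
\end{cases}
\end{equation}
Here $N\ge2$ and $d,\delta,h_0>0$. The datum $u_0\in C^2([0,h_0])$ is positive, with $u_0'(0)=0$ and $u_0(h_0)=\delta$. The reaction term satisfies
\[
(\mathbf{f_m}):\quad f\in C^1,\quad f(0)=f(1)=0,\quad f'(0)>0>f'(1),\quad (1-s)f(s)>0\ \text{ for } 0<s\ne1.
\]
The boundary law, due to Du \cite{Du}, models a species that moves the edge of its range so as to keep a preferred density $\delta$ there.

For the Cauchy problem in $\mathbb R^N$, compactly supported data spread at the minimal travelling wave speed $c_0\ge2\sqrt{df'(0)}$ \cite{AW}, and the level sets lag behind $c_0t$ by a multiple of $\log t$; see \cite{Ga,Uc}. In \eqref{P} the travelling wave is replaced by a semi-wave.

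\begin{proposition*}[{\cite[Proposition 1.3]{Du}}]
Let $(\mathbf{f_m})$ hold and $0<\delta<1$. Exactly one pair $(c,q)=(c_*,q_*)$ with $c>0$ solves
\[
dq''-cq'+f(q)=0,\ \ q>0\ \text{ in }(0,\infty),\qquad q(0)=\delta,\quad q'(0)=\frac{c\delta}{d},\quad q(\infty)=1.
\]
It satisfies $q_*'>0$ on $[0,\infty)$, and $c_*\to c_0$ as $\delta\to0$.
\end{proposition*}

In one dimension, Du \cite{Du} proved that $h(t)-c_*t$ converges and that the solution approaches the semi-wave. A time-periodic version is in \cite{DMW}. For the radial problem with the Stefan condition, the logarithmic shift was found by Du, Matsuzawa and Zhou \cite{DMZ}.

Problem \eqref{P} with $N\ge2$ was settled by Cao, Cui, Tang and Zhang \cite{CCTZ}. Their proof of the logarithmic shift begins with a family of semi-waves and its $C^2$ dependence on a parameter. It continues with rough bounds and with sharp lower and upper solutions. It then identifies a limiting entire solution by sliding, and ends with a further upper solution. In this paper an integral identity takes the place of all these steps except one upper solution, and that upper solution is given by an explicit formula.

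\subsection{Main results and arrangement}

By a \emph{solution} we mean a global classical one. Thus $h>0$ and $u$ are continuous for $t\ge0$, and for $t>0$ we have $h\in C^1$ and $u\in C^{1,2}$ up to $r=0$ and $r=h(t)$. Existence and uniqueness are the content of \cite[Theorem 1.1]{CCTZ} and are not reproved here. Our arguments apply to any solution and use no estimate from \cite{CCTZ}. They rely only on Proposition A and on linear parabolic theory.

The following statements are Theorem 1.2, Theorem 1.4 and Proposition 1.5 of \cite{CCTZ}. The second is the main one.

\begin{theorem}[\underline{Long-time dynamics}]\label{thA}
Let $(\mathbf{f_m})$ hold and let $(u,h)$ solve \eqref{P}. As $t\to\infty$:
\begin{enumerate}
\item if $\delta<1$, then $h(t)\to\infty$ and $u\to1$ locally uniformly;
\item if $\delta=1$, then $h(t)\to h_\infty\in(0,\infty)$ and $u\to1$ uniformly on $[0,h(t)]$;
\item if $\delta>1$, then $u\to\delta$ uniformly on $[0,h(t)]$, and for some $H_\infty>0$,
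\[
h(t)=H_\infty e^{-\kappa t}\bigl(1+O(e^{-2\kappa t})\bigr),\qquad \kappa=-\frac{f(\delta)}{N\delta}>0.
\]
\end{enumerate}
\end{theorem}

The error in (3) is slightly better than the $O(e^{-\kappa t})$ of \cite{CCTZ}.

\begin{theorem}[\underline{Precise propagation profile}]\label{thB}
Let $(\mathbf{f_m})$ hold, let $0<\delta<1$, and let $(u,h)$ solve \eqref{P}. Put
\[
I=\int_0^\infty q_*'(z)^2e^{-c_*z/d}\,dz,\qquad
c_N(\delta)=\frac{d(N-1)}{c_*}\Bigl(1+\frac{c_*\delta^2}{dI}\Bigr)^{-1}.
\]
Then there is $\hat h\in\mathbb R$ such that
\[
\begin{cases}
\lim_{t\to\infty}\,[h(t)-c_*t+c_N(\delta)\log t]=\hat h,\qquad \lim_{t\to\infty}h'(t)=c_*,\\[2pt]
\lim_{t\to\infty}\,\sup_{0\le r\le h(t)}|u(t,r)-q_*(h(t)-r)|=0.
\end{cases}
\]
\end{theorem}

\begin{proposition}\label{prC}
Under $(\mathbf{f_m})$, $c_N(\delta)\to d(N-1)/c_0$ as $\delta\to0$.
\end{proposition}

\begin{remark}
To prove Theorem \ref{thB}, we multiply the equation by $g(u)$, where $g$ is defined by $g(q_*(z))=q_*'(z)e^{-c_*z/d}$, and complete a square. This shows that an averaged front position $X=h+O(1)$ makes $X+c_N(\delta)\log X-c_*t$ nondecreasing, up to an integrable error. An upper bound for $h$ then forces this quantity to converge and the square to be integrable.

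Several ingredients come from earlier work. The function $g$ is the optimal trial function in the variational principle of Benguria and Depassier for the speed of a travelling front \cite{BD}; see \cite{BD2} for Stefan fronts. Lower bounds on the speed of time-dependent solutions, obtained by balancing $\int f(u)$ against $\int|\nabla u|^2$, are due to Constantin, Kiselev, Oberman and Ryzhik \cite{CKOR}. The quantity that gets squared is the shape defect function of An, Henderson and Ryzhik \cite{AHR}. They use its weighted square integral as an energy, whereas here it appears as a dissipation. Our upper solution combines a slowly varying profile, as in \cite{DMZ}, with a decaying correction of Fife--McLeod type \cite{FM}, in the multiplicative form of \cite[Lemma 4.9]{CCTZ}.
\end{remark}

Section 2 contains the a priori bounds, and Section 3 proves Theorem \ref{thA}. Section 4, which does not use Section 3, proves Theorem \ref{thB} and Proposition \ref{prC}.

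\section{Basic results}

The change of variable $r\mapsto r/\sqrt d$ reduces $d$ to $1$ and divides $h$, $c_*$, $c_0$ and $c_N(\delta)$ by $\sqrt d$. We therefore take $d=1$, and write
\[
k=N-1,\qquad \cL w=w_t-w_{rr}-\frac krw_r-f(w).
\]
The letter $C$ denotes positive constants independent of $t$ and $r$.

\subsection{Comparison principle}

We only compare functions on the domain of $u$ itself. Let $w$ have the same regularity as $u$ for $0\le t\le T$, $0\le r\le h(t)$, and suppose that
\[
\cL w\ge0,\qquad w_r(t,0)\le0,\qquad w(t,h(t))\ge\delta,\qquad w(0,\cdot)\ge u(0,\cdot).
\]
Then $w\ge u$, and the same holds with all inequalities reversed. This is the usual maximum principle for $e^{-Ct}(u-w)$ on the balls $|x|<h(t)$. The origin causes no difficulty: a maximum at $r=0$ forces $w_r(t,0)=0$, and then $w(t,|x|)$ is $C^2$ in $x$.

\subsection{A priori bounds for $0<\delta<1$}

By $(\mathbf{f_m})$ we can fix $\mu,\sigma,\eta\in(0,1)$ with
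\begin{equation}\label{f}
\mu(1-s)\le f(s)\le C(1-s)\ \text{ on }[\delta,1],\qquad f'\le-\sigma\ \text{ on }[1-\eta,1+\eta].
\end{equation}
The conclusions of both theorems are unaffected by moving the origin of time.

\begin{lemma}\label{apriori}
Let $0<\delta<1$. Then $\limsup_{t\to\infty}\max_r u(t,r)\le1$. After the origin of time is moved forward, there is $\lambda>0$ such that, for $t\ge0$ and $0\le r\le h(t)$,
\begin{equation}\label{bounds}
\delta\le u\le1+\tfrac12\eta(1-\delta),\qquad 1-u\le2e^{-\lambda(h(t)-r)},\qquad C^{-1}\le h'\le C.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} As in \cite[Section 3.1]{CCTZ}, we first compare with solutions of $y'=f(y)$. The one starting from $1+\max u_0$ decreases to $1$ and lies above $u$. The one starting from $\min u_0$ lies below $u$ until it reaches $\delta$, at some time $T_0\ge0$. From then on $u\ge\delta$, because $f(\delta)>0$. For $t>T_0$, the strong maximum principle and the Hopf lemma give $u>\delta$ for $r<h(t)$, and $h'>0$. Take a large time beyond $T_0$ as the new origin. Then the first part of \eqref{bounds} holds, $h'>0$, and there are $\lambda_0,\Lambda_0>0$ with
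\begin{equation}\label{init}
\lambda_0(h(0)-r)\le u(0,r)-\delta\le\Lambda_0(h(0)-r).
\end{equation}

\textbf{Step 2.} Let $w=3-(3-\delta)e^{-\Lambda(h(t)-r)}$, with $\Lambda\ge\Lambda_0$ and $\Lambda^2\ge\max_{[0,1]}f$. Since $h'>0$, and $f\le0$ on $[1,\infty)$,
\[
\cL w\ge\Lambda^2(3-w)-f(w)\ge0.
\]
We have $w_r<0$, and $-w_r\ge\Lambda$ wherever $w\le2$. As $u\le2$, \eqref{init} gives $w\ge u$ at $t=0$. Hence $w\ge u$ for all $t$. Both functions equal $\delta$ at $r=h(t)$, so $\delta h'=-u_r\le-w_r\le3\Lambda$ there.

\textbf{Step 3.} Now let
\[
w=1-(1-\delta)\frac{\cosh\lambda r}{\cosh\lambda h(t)}\in[\delta,1),\qquad 0<\lambda\le\lambda_0.
\]
By $\tanh x\le\min\{1,x\}$, Step 2 and \eqref{f}, for small $\lambda$ we have
\[
\cL w\le(\lambda h'+N\lambda^2-\mu)(1-w)\le0.
\]
Also $w_r(t,0)=0$ and $|w_r|\le\lambda$, so $w\le u$ at $t=0$ by \eqref{init}. Hence $w\le u$ for all $t$, which gives the bound on $1-u$. Comparing slopes at $r=h(t)$ gives $\delta h'\ge(1-\delta)\lambda\tanh\lambda h(0)$.
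\end{proof}

The function $v(t,z)=u(t,h(t)-z)$ satisfies
\[
v_t=v_{zz}-\Bigl(h'+\frac k{h-z}\Bigr)v_z+f(v),\qquad v(t,0)=\delta,\qquad v_z(t,0)=\delta h'.
\]
Fix $L>0$. By \eqref{bounds}, both $v$ and the coefficients are bounded for $0\le z\le L+1$ and large $t$. The local $L^p$ estimates for the Dirichlet problem and the Sobolev embedding \cite[Ch.~IV, \S10, and Ch.~II, Lemma 3.3]{LSU} give $T_L$ such that
\begin{equation}\label{reg}
v\text{ and }v_z\text{ are bounded and uniformly continuous on }[T_L,\infty)\times[0,L].
\end{equation}
In the same way, the interior estimates show that $u_r(t,1)$ is bounded for large $t$.

\section{Long-time behavior}

\begin{proof}[Proof of Theorem \ref{thA}]
Part (1) is contained in Lemma \ref{apriori}, so let $\delta\ge1$. Comparison with constants keeps $u$ in a compact subset of $(0,\infty)$. Let $B=B(t)$ be the ball of radius $h(t)$. If $\Psi\in C^2$ and $\Psi(\delta)=\delta\Psi'(\delta)$, then the boundary terms cancel by the free boundary condition, and
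\begin{equation}\label{mass}
\frac d{dt}\int_B\Psi(u)\,dx=\int_B\bigl(\Psi'(u)f(u)-\Psi''(u)|\nabla u|^2\bigr)\,dx.
\end{equation}

\textbf{Step 1.} We begin with the mass argument of \cite[Section 3]{CCTZ}. Put $E=\int_Bu\,dx$ and $\omega(t)=\max_r|u-\delta|$. Then $E/|B|=\delta+O(\omega)$, and \eqref{mass} with $\Psi(s)=s$ gives $(\log E)'=f(\delta)/\delta+O(\omega)$. Integrating, we find that for any $\gamma>0$,
\begin{equation}\label{rate}
\omega=O(e^{-\gamma t})\quad\Longrightarrow\quad h(t)=H_\infty e^{-\kappa t}\bigl(1+O(e^{-\gamma t})\bigr)\ \text{ for some }H_\infty>0,
\end{equation}
where $\kappa=-f(\delta)/(N\delta)$. If $\delta=1$, then $u$ lies between the solutions of $y'=f(y)$ starting from $\min u_0$ and $\max u_0$. These tend to $1$ exponentially, and $\kappa=0$, so (2) follows.

\textbf{Step 2.} Let $\delta>1$ and take $\Psi(s)=(s-1)^2+\delta^2-1$. Then $J=\int_B\Psi(u)\,dx$ is comparable to $|B|$, and
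\[
J'=-2\int_B\bigl((1-u)f(u)+|\nabla u|^2\bigr)\,dx\le0.
\]
So $h$ is bounded. Since $(u-1)^2\le C(1-u)f(u)$, the Poincar\'e inequality for $u-\delta$ yields
\[
(\delta-1)^2|B|\le2\int_B\bigl((u-1)^2+(u-\delta)^2\bigr)\,dx\le-CJ'.
\]
Hence $J$, and with it $h$, decays exponentially.

Fix $t\ge1$, put $\ell=\max_{[t-1,t]}h$, and let $M$ be a bound for $|f(u)|$ and $|u-\delta|$. On $[t-1,t]\times\{|x|\le\ell\}$, the positive function
\[
w(\tau,x)=M(2\ell^2-|x|^2)\bigl(1+\ell^{-2}e^{-N(\tau-t+1)/\ell^2}\bigr)
\]
satisfies $w_\tau-\Delta w\ge M$ and $w(t-1,\cdot)\ge M$. Thus $|u-\delta|\le w$, and
\[
\omega(t)\le2M(\ell^2+e^{-N/\ell^2})\le4M\ell^2.
\]
So $\omega$ decays exponentially, and \eqref{rate} gives $h=O(e^{-\kappa t})$. Then $\omega=O(e^{-2\kappa t})$, and a second use of \eqref{rate} proves (3).
\end{proof}

\section{Precise propagation profile}

In this section $0<\delta<1$, and the origin of time is that of Lemma \ref{apriori}. We write $c$, $q$, $c_N$ for $c_*$, $q_*$, $c_N(\delta)$.

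\subsection{The weight and the formula for $c_N$}

Define $P$, $g$ and $\Gamma$ on $[\delta,1)$ by
\[
P(q(z))=q'(z),\qquad g(q(z))=q'(z)e^{-cz},\qquad \Gamma(s)=\int_s^1g,
\]
and let all three be zero on $[1,\infty)$. Then $P(\delta)=g(\delta)=c\delta$ and $\Gamma(\delta)=I$. We put
\[
A=I+c\delta^2,\qquad \beta=\frac{kI}{A}\in(0,k),\qquad\text{so that}\qquad c_N=\frac\beta c.
\]
The equation for $q$ gives, on $[\delta,1)$,
\begin{equation}\label{Pg}
P'=c-\frac fP,\qquad g'=-\frac{gf}{P^2}<0,\qquad (gP+c\Gamma)'=2g'P.
\end{equation}

Choose $m>0$ with $m(m+c)<\mu$. We claim that
\begin{equation}\label{m}
P(s)\ge m(1-s)\quad\text{on }[\delta,1).
\end{equation}
Indeed, wherever $P-m(1-s)$ is negative, its derivative is at most $c+m-\mu/m<0$. Once negative, it would decrease all the way to $s=1$, contradicting $P>0$.

By \eqref{f} and \eqref{m}, $f/P$ is bounded. So $P$ is Lipschitz on $[\delta,1)$, and $P(1^-)=0$ because $q$ is bounded. Moreover $g'(q(z))=-(f/P)e^{-cz}\to0$ as $z\to\infty$. Therefore $g$ and $gP$ are $C^1$ on $[\delta,\infty)$, and
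\begin{equation}\label{small}
0\le g(s)+\Gamma(s)\le C(1-s)_+.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prC}]
As $c\to c_0$, we must show that $I/(c\delta^2)\to\infty$. Fix $L>1$. Since $c_0^2\ge4f'(0)$, there is $\theta=\theta(\delta)\downarrow0$ such that $4f(s)\le(1+\theta)c^2s$ on $[\delta,L\delta]$. The function $P-cs/2$ starts from $c\delta/2$. While it is positive, its derivative is at least $-\theta c/2$, by \eqref{Pg}. So it stays positive on $[\delta,L\delta]$ as soon as $\theta L<1$. On that interval we then have $-g'/g\le(1+\theta)/s$, whence $g(s)\ge c\delta(\delta/s)^{1+\theta}$. Since $I=\int_\delta^1g$, this gives $\liminf_{\delta\to0}I/(c\delta^2)\ge\log L$, and $L$ is arbitrary.
\end{proof}

\subsection{An identity for the front position}

For $t$ so large that $h(t)>1$, define
\[
X(t)=h(t)-\frac1A\int_1^{h(t)}\Gamma(u)\,dr,\qquad
D(t)=\int_1^{h(t)}|g'(u)|\,\bigl(u_r+P(u)\bigr)^2\,dr.
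\]
By \eqref{bounds} and \eqref{small},
\begin{equation}\label{tail}
g(u)+\Gamma(u)\le Ce^{-\lambda(h-r)},\qquad\text{and so}\qquad 0\le h-X\le C.
\end{equation}

\begin{lemma}\label{identity}
As $t\to\infty$,
\[
X'=c-\frac\beta h+\frac DA+O(h^{-2}).
\]
\end{lemma}

\begin{proof}
Since $\Gamma'=-g$ and $A-\Gamma(\delta)=c\delta^2$,
\[
AX'=c\delta^2h'+\int_1^hg(u)\Bigl(u_{rr}+f(u)+\frac kru_r\Bigr)dr.
\]
Integrate $g(u)u_{rr}$ by parts. The boundary term at $r=h$ is $g(\delta)u_r=-c\delta^2h'$, which cancels the first term. Hence
\[
AX'=\int_1^h\bigl(gf-g'u_r^2\bigr)\,dr-k\int_1^h\frac{\partial_r\Gamma(u)}r\,dr-gu_r\big|_{r=1}.
\]
By \eqref{Pg},
\[
gf-g'u_r^2=-g'\,(P^2+u_r^2)=|g'|\,(u_r+P)^2+\partial_r\bigl[(gP+c\Gamma)(u)\bigr].
\]
This also holds where $u\ge1$, as every term vanishes there. At $r=h$ we have $gP+c\Gamma=cA$ and $\Gamma=I$. Integrating the term with $k$ by parts, we reach the exact identity
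\[
AX'=cA-\frac{kI}h+D-k\int_1^h\frac{\Gamma(u)}{r^2}\,dr-\Bigl[g\,(u_r+P)+(c-k)\Gamma\Bigr]_{r=1}.
\]
By \eqref{tail}, the remaining integral is $O(h^{-2})$, as one sees by splitting it at $h/2$. The last bracket is $O(e^{-\lambda h})$, because $u_r(t,1)$ is bounded.
\end{proof}

\subsection{Sharp upper bound}

\begin{lemma}\label{upper}
For all $t\ge0$, $\ h(t)+c_N\log h(t)\le ct+C$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We perturb the profile. For $0\le\varepsilon\le m/2$, define on $[\delta,1)$
\[
\rho=\Gamma/g,\qquad R=R_\varepsilon=P-\varepsilon\rho.
\]
As $g$ is decreasing, $0<\rho\le1-s\le P/m$. Thus $P/2\le R\le P$. From \eqref{Pg} we get $\rho'=-1+\rho f/P^2$, and therefore
\begin{equation}\label{R}
R'+\frac fR=c+\varepsilon+\varepsilon^2\,\frac{\rho^2}{P^2}\,\frac fR\le c+\varepsilon+C_1\varepsilon^2,
\end{equation}
with $C_1$ independent of $\varepsilon$. Define $\phi(\varepsilon,z)\in[\delta,1)$ for $z\ge0$ by
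\[
z=\int_\delta^\phi\frac{ds}{R_\varepsilon(s)}.
\]
This is possible since $\int_\delta^1ds/R\ge\int_\delta^1ds/P=\infty$. We have
\[
\phi(\varepsilon,0)=\delta,\qquad \phi(\varepsilon,\infty)=1,\qquad \phi_z=R(\phi),\qquad \phi_\varepsilon\le0.
\]

\textbf{Step 2.} We construct an upper solution. Let $a(t)=\eta e^{-\sigma t}$, and let $\bar h$ solve
\[
\bar h'=c-\frac\beta{\bar h}+K\bigl(\bar h^{-2}+a\bigr),\qquad \bar h(0)>\max\Bigl\{h(0),\frac{2\beta}c,\frac{2k}m\Bigr\}.
\]
The constant $K\ge\max\{c,C_1k^2\}$ will be fixed first, and $\bar h(0)$ afterwards. Note that $\bar h'\ge c/2$. Hence $\varepsilon(t)=(k-\beta)/\bar h(t)$ is decreasing and lies in $(0,m/2]$. For $0\le r\le\bar h(t)$ put
\[
\bar u=\delta+(1+a)(\phi-\delta),\qquad \phi=\phi\bigl(\varepsilon(t),\bar h(t)-r\bigr).
\]
With $R$ and $R'$ evaluated at $\phi$,
\[
\cL\bar u=(1+a)\Bigl[\varepsilon'\phi_\varepsilon+\Bigl(\bar h'+\frac kr-R'\Bigr)R\Bigr]-\sigma a(\phi-\delta)-f(\bar u).
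\]
Here $\varepsilon'\phi_\varepsilon\ge0$, and
\[
\bar h'+\frac kr\ge c+\varepsilon+K(\bar h^{-2}+a)\ge c+\varepsilon+C_1\varepsilon^2+Ka.
\]
By \eqref{R}, the square bracket is at least $f(\phi)+KaR\ge0$. Since $\bar u-\phi=a(\phi-\delta)$, the mean value theorem gives $\xi\in[\phi,1+\eta]$ with
\[
\cL\bar u\ge a\bigl[KR-(f'(\xi)+\sigma)(\phi-\delta)\bigr].
\]
If $\phi\ge1-\eta$, then $f'(\xi)+\sigma\le0$ by \eqref{f}. If $\phi<1-\eta$, then $R\ge m\eta/2$. So we can fix $K$, independently of $\bar h(0)$, such that $\cL\bar u\ge0$ everywhere.

Next, $\rho(\delta)=I/(c\delta)$ and $k-\beta=kc\delta^2/A$, so that $R(\delta)=\delta(c-\beta/\bar h)$. As $K\ge c$,
\begin{equation}\label{bc}
-\frac1\delta\,\bar u_r(t,\bar h(t))=(1+a)\Bigl(c-\frac\beta{\bar h}\Bigr)<\bar h'.
\end{equation}
Finally, on $[0,h(0)]$,
\[
\bar u(0,r)\ge\delta+(1+\eta)\bigl(\phi(m/2,\bar h(0)-h(0))-\delta\bigr),
\]
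and the right side tends to $1+\eta(1-\delta)$ as $\bar h(0)\to\infty$. By \eqref{bounds}, we can fix $\bar h(0)$ so that $\bar u(0,\cdot)\ge u(0,\cdot)$.

\textbf{Step 3.} Suppose that $h$ meets $\bar h$ for the first time at $T>0$, so that $h'(T)\ge\bar h'(T)$. Since $\bar u\ge\delta$ and $\bar u_r(t,0)<0$, comparison gives $u\le\bar u$ for $t\le T$. At $(T,h(T))$ both functions equal $\delta$. Hence $h'(T)=-u_r/\delta\le-\bar u_r/\delta<\bar h'(T)$ by \eqref{bc}, a contradiction. Thus $h<\bar h$ for all $t$. Since $\beta=cc_N$ and $c_N<\bar h$,
\[
\frac d{dt}\bigl(\bar h+c_N\log\bar h-ct\bigr)\le2K\bigl(\bar h^{-2}+a\bigr).
\]
The right side is integrable on $(0,\infty)$, and the lemma follows.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thB}]
\textbf{Step 1.} For large $t$, let $Y=X+c_N\log X-ct$. By \eqref{bounds} and \eqref{tail}, $X\ge t/C$ and $1/h=1/X+O(t^{-2})$. Lemma \ref{identity} then gives
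\[
Y'=\Bigl(1+\frac{c_N}X\Bigr)\Bigl(c-\frac{cc_N}X+\frac DA+O(t^{-2})\Bigr)-c\ \ge\ \frac DA-\frac C{t^2}.
\]
So $Y-C/t$ is nondecreasing. It is bounded above by Lemma \ref{upper}, because $X\le h$. Consequently
\begin{equation}\label{key}
Y(t)\to Y_\infty\in\mathbb R\qquad\text{and}\qquad\int^\infty D(t)\,dt<\infty.
\end{equation}

\textbf{Step 2.} We identify the profile. Recall that $v(t,z)=u(t,h(t)-z)$. For each $L$, the function $|g'(v)|(v_z-P(v))^2$ is uniformly continuous on $[T_L,\infty)\times[0,L]$ by \eqref{reg}, and integrable there by \eqref{key}. Hence it tends to zero as $t\to\infty$.

By \eqref{reg}, every sequence $t_n\to\infty$ has a subsequence along which $v(t_n,\cdot)$ converges in $C^1_{\rm loc}([0,\infty))$ to some $V\ge\delta$. Then $V(0)=\delta$. Since $g'\ne0$ on $[\delta,1)$, we have $V'=P(V)$ wherever $V<1$. The function $q$ solves the same initial value problem and never reaches $1$, so $V=q$. It follows that
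\[
v(t,\cdot)\to q\ \text{ in }C^1_{\rm loc}([0,\infty)),\qquad h'(t)=\frac{v_z(t,0)}\delta\to c.
\]
For $L\le z\le h(t)$, Lemma \ref{apriori} gives $|v-q|\le2e^{-\lambda L}+1-q(L)+o(1)$, uniformly in $z$ as $t\to\infty$. As $L$ is arbitrary, $v-q\to0$ uniformly on $[0,h(t)]$.

\textbf{Step 3.} By Step 2, \eqref{tail} and dominated convergence,
\[
h-X=\frac1A\int_0^{h-1}\Gamma(v)\,dz\ \longrightarrow\ \frac1A\int_0^\infty\Gamma(q)\,dz<\infty.
\]
Also $X/t\to c$, by \eqref{key}. Therefore
\[
h(t)-ct+c_N\log t=Y+(h-X)-c_N\log\frac Xt
\]
has a finite limit.
\end{proof}

\end{document}
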